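\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\av}{\operatorname{av}}

\title{Optimal Directed Amplifiers for the Moran Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Moran process, a mutation with fitness $r>1$ arises at a random vertex of a directed graph and either takes over the graph or dies out. The smallest extinction probability on $n$ vertices was known to be $\Omega(n^{-1/2})$ and $O((\log n)^{23}n^{-1/2})$. We close this gap with a single family of digraphs, called cascades, whose extinction probability is $O(n^{-1/2})$ for every $r>1$. We then study the dependence on~$r$. We prove that the smallest extinction probability lies asymptotically between $2$ and $2+2/r$ times $1/((r-1)\sqrt n)$, and we determine it up to absolute constants for all $r$ and~$n$. Finally, we find the exact leading constant when $r$ is sufficiently close to~$1$ and when $r$ is sufficiently large. The lower bounds on extinction probability come from a new convex duality argument.
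\end{abstract}

\section{Introduction}

This paper asks how far the structure of a population can help an advantageous mutation. We use the Moran process~\cite{Moran} in the form introduced by Lieberman, Hauert and Nowak~\cite{LHN}. The population is a strongly connected digraph~$G$ with $n\ge2$ vertices, without loops or parallel edges. Each vertex is a mutant, with fitness $r>1$, or a non-mutant, with fitness~$1$. At the start there is one mutant, at a uniformly random vertex. A step consists of picking a vertex with probability proportional to its fitness and copying its type to a uniformly random out-neighbour. Almost surely, the mutants eventually occupy every vertex (\emph{fixation}) or disappear (\emph{extinction}).

We write $\zeta(G,r)$ for the probability of extinction, and $\zeta^*(r,n)$ for its minimum over all strongly connected $n$-vertex digraphs. On a complete graph the extinction probability is less than $1/r$, and it tends to $1/r$ as $n$ grows. Other graphs do much better. The following notion, due to Galanis, G\"obel, Goldberg, Lapinskas and Richerby~\cite{GGGLR}, measures by how much.

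\begin{definition}
An infinite family of digraphs is \emph{up-to-$\zeta$ fixating} if, for each $r>1$, all of its members~$G$ with sufficiently many vertices satisfy $\zeta(G,r)\le\zeta(r,|V(G)|)$.
\end{definition}

The main theorem of~\cite{GGGLR} is that a family of ``megastars'' is up-to-$(\log n)^{23}n^{-1/2}$ fixating. Goldberg, Lapinskas, Lengler, Meier, Panagiotou and Pfister~\cite{GLLMPP} later showed that $\zeta^*(r,n)>1/(5r\sqrt n)$. We improve both bounds. We begin by describing our graphs.

\subsection{Cascades}

Let $k$, $M$ and $N_0,\dots,N_k$ be positive integers. The \emph{cascade} with these parameters has a \emph{centre}~$v^*$, a \emph{reservoir}~$R$ of size~$M$, and \emph{layers} $V_0,\dots,V_k$ with $|V_i|=N_i$. Its edges are
\begin{itemize}
\item all edges from $v^*$ to~$R$, and all edges from $R$ to~$V_0$,
\item for $1\le i\le k$, all edges from $V_{i-1}$ to~$V_i$,
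\item all edges between distinct vertices of~$V_k$, in both directions, and
\item all edges from $V_k$ to~$v^*$.
\end{itemize}
When we specify $n$ and the sizes of the layers, the reservoir takes up the remaining vertices.

\begin{definition}\label{def:family}
For each sufficiently large~$n$, the family $\Upsilon_{\mathcal C}$ contains the $n$-vertex cascade with $k=\lfloor\log n\rfloor$, $N_i=\lceil\sqrt n/(i+1)^2\rceil$ for $0\le i<k$, and $N_k=\lceil\sqrt n/k\rceil$.
\end{definition}

\subsection{Our results}

Our first result removes the logarithmic factor from the theorem of~\cite{GGGLR}. As in that theorem, one family works for all~$r$.

\begin{theorem}\label{thm:family}
Let $\zeta_{\mathcal C}(r,n)=\big(2+576r/(r-1)^3\big)n^{-1/2}$. The family $\Upsilon_{\mathcal C}$ is up-to-$\zeta_{\mathcal C}$ fixating.
\end{theorem}

If the graph may depend on~$r$, then we can determine the optimum to within a factor of $1+1/r$.

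\begin{theorem}\label{thm:main}
For every $\delta>0$ there is a $K$ such that, for all $r>1$ and $n$ with $(r-1)\sqrt n\ge Kr^2$,
\[
\frac{2-\delta}{(r-1)\sqrt n}\;\le\;\zeta^*(r,n)\;\le\;\frac{2+2/r+\delta}{(r-1)\sqrt n}.
\]
\end{theorem}

Here $r$ is allowed to vary with~$n$. The range is wide enough to settle the order of magnitude everywhere.

\begin{corollary}\label{cor:range}
For all $r>1$ and $n\ge2$, with absolute implied constants,
\[
\zeta^*(r,n)=\Theta\left(\min\left\{1,\ \frac1{(r-1)\sqrt n}+\frac1{n+r}\right\}\right).
\]
\end{corollary}

To describe the leading constant for fixed~$r$, we need another definition.

\begin{definition}\label{def:profile}
A \emph{profile} is an eventually constant sequence $q_1,q_2,\dots$ in $(0,1)$. Its \emph{cost} from a starting value $q_0\in(0,1]$ is
\[
\sum_{i=0}^\infty\frac{1}{(1-q_{i+1})\prod_{j=0}^{i-1}(rq_j)}.
\]
Let $S(q_0)$ be the infimum of the costs of all profiles from~$q_0$, and let $c(r)=2\sqrt{S(1)}/r$.
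\end{definition}

We will see in Lemma~\ref{lem:profile} that
\begin{equation}\label{eq:cbounds}
\frac{2\big(1+\sqrt{r^2-r+1}\big)}{r(r-1)}\le c(r)\le\frac{2(r+1)}{r(r-1)}.
\end{equation}
In particular, $(r-1)c(r)$ tends to~$4$ as $r\to1$ and to~$2$ as $r\to\infty$.

\begin{theorem}\label{thm:exact}
For every $r>1$, we have $\limsup_{n\to\infty}\sqrt n\,\zeta^*(r,n)\le c(r)$. Moreover, there are absolute constants $r_1,r_2>1$ such that, if $1<r\le r_1$ or $r\ge r_2$, then
\[
\lim_{n\to\infty}\sqrt n\,\zeta^*(r,n)=c(r).
\]
\end{theorem}

Thus, in both ranges, no digraphs are asymptotically better than cascades. We conjecture that the limit is $c(r)$ for every $r>1$, but we have not proved this. Our thresholds are extreme (we take $r_1=1+e^{-50}$, and $r_2$ is very large). Between them, our lower bound is the one in Theorem~\ref{thm:main}.

\subsection{Proof techniques}

If mutants did not interact, then the extinction probability from a set~$A$ of mutants would be a product $\prod_{v\in A}q_v$. All of our proofs compare the true extinction probability with such products.

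On a cascade, a suitable product is a supermartingale, except in states where it is already tiny. Since absorption takes only polynomial time, these states contribute a negligible error. In this way we avoid dividing the process into phases.

On an arbitrary digraph, the difficulty is that a mutant can shield its out-neighbours from being overwritten. A set of mutants may therefore do better than a product would suggest. We bound the extinction probability from below by a \emph{mixture} of products, chosen to minimise a potential. Convex duality then reduces the problem to an inequality about a single edge, in which the graph no longer appears. Different potentials give Theorem~\ref{thm:main} and the two ranges of Theorem~\ref{thm:exact}.

\subsection{Comparison with previous work}

Cascades combine several earlier designs. The circuit from a centre through a reservoir, feeder vertices and a clique is that of the megastars in~\cite{GGGLR}. Completely joined layers appear in the funnels of~\cite{LHN}. Letting all feeders share one large clique is the idea behind the undirected ``incubators'' of~\cite{GLLMPP}; see also the independent work of Giakkoupis~\cite{Gia}. In~\cite{GLLMPP}, the optimal extinction probability for \emph{undirected} graphs is shown to be $\Theta(n^{-1/3})$ for fixed~$r$. For digraphs, the bounds quoted above are, to our knowledge, the best previous ones. Amplifiers with edge weights and loops~\cite{PTCN} belong to a different model, which we do not consider.

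Product martingales were used by Monk, Green and Paulin~\cite{MGP} to compute fixation probabilities of stars and complete bipartite graphs. Our bound on absorption time adapts the linear potential method of D\'iaz et al.~\cite{DGMRSS}, using a circulation as in~\cite{LHN}. The continuous-time model is from~\cite{DGRS}.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} sets up the process and gives the basic properties of profiles. Section~\ref{sec:cascade} analyses cascades, proving Theorem~\ref{thm:family} and the upper bounds on $\zeta^*$ in Theorems~\ref{thm:main} and~\ref{thm:exact}. Section~\ref{sec:general} treats arbitrary digraphs and completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:range}. Section~\ref{sec:exact} completes the proof of Theorem~\ref{thm:exact}.

\section{Definitions and preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are natural. Throughout, $p=1-1/r$. For a function $g$ on $(0,1]$ we put $\tilde g(q)=g(q)-1/(rq)$, and we write $\av(g;x,x')$ for the average of $g$ over $[x,x']$. The digraph is $G=(V,E)$, and $d^+(u)$ is the out-degree of~$u$. For $(u,v)\in E$, let $w_{uv}=1/d^+(u)$. Sums involving $w_{uv}$ are over edges. For $\bq\in[0,1]^V$ and $A\subseteq V$, let $\bq^A=\prod_{v\in A}q_v$.

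\subsection{The continuous-time process}

We let each vertex reproduce at a rate equal to its fitness. This changes only the timing of the steps, so it does not affect extinction probabilities. The set $X_t$ of mutants is then a Markov chain with generator
\[
\gen F(A)=r\sum_{u\in A,\,v\notin A}w_{uv}\big(F(A\cup\{v\})-F(A)\big)+\sum_{u\notin A,\,v\in A}w_{uv}\big(F(A\setminus\{v\})-F(A)\big).
\]
Let $f(A)$ be the extinction probability when $X_0=A$. Then $\gen f=0$ and $\zeta(G,r)=\frac1n\sum_vf(\{v\})$. Let $\tau$ be the time of fixation or extinction. As the state space is finite, $\E\tau<\infty$, and Dynkin's formula gives
\begin{equation}\label{eq:dynkin}
\E F(X_\tau)=F(X_0)+\E\int_0^\tau\gen F(X_t)\,dt.
\end{equation}
For $\bq\in(0,1]^V$, applying $\gen$ to the function $A\mapsto\bq^A$ gives
\begin{equation}\label{eq:product}
\gen\bq^A=\bq^A\Bigg(\sum_{u\notin A,\,v\in A}w_{uv}\frac{1-q_v}{q_v}-r\sum_{u\in A,\,v\notin A}w_{uv}(1-q_v)\Bigg).
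\end{equation}

\subsection{Profiles}

Summing a geometric series shows that the constant profile with value $h>1/r$ gives
\begin{equation}\label{eq:constant}
S(q)\le\frac1{1-h}\left(1+\frac{h}{q(rh-1)}\right).
\end{equation}
Let $\nu=1/S(1)$, $g^*(q)=\nu S(q)$ and $m^*(q)=qg^*(q)$. Thus $c(r)=2/(r\sqrt\nu)$. Separating the first term of the cost, we obtain
\begin{equation}\label{eq:bellman}
g^*(q)=\inf_{0<h<1}\left(\frac{\nu}{1-h}+\frac{g^*(h)}{rq}\right).
\end{equation}

\begin{lemma}\label{lem:profile}
The following statements hold.
\begin{enumerate}[(i)]
\item The function $m^*$ is continuous, concave and non-decreasing, and $m^*(1)=1$.
\item The function $\tilde g^*$ is non-increasing, and $g^*(q)\ge 1/(rq)+p=1+(1-q)/(rq)$.
\item We have $(r-1)/(r+1)\le\sqrt\nu\le\big(\sqrt{r^2-r+1}-1\big)/r\le p$. Hence \eqref{eq:cbounds} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:bellman}, $m^*$ is an infimum of increasing affine functions that are positive on $(0,\infty)$. This gives~(i). Since $S$ is non-increasing, $g^*\ge1$. Hence
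\[
\tilde g^*(q)=\inf_h\left(\frac{\nu}{1-h}+\frac{g^*(h)-1}{rq}\right)
\]
is non-increasing, and (ii) follows from $\tilde g^*(1)=p$. The lower bound in~(iii) is \eqref{eq:constant} with $q=1$ and $h=2/(r+1)$. For the upper bound, \eqref{eq:bellman} and~(ii) give
\[
1\ge\frac1r+\nu+\inf_h\left(\frac{\nu h}{1-h}+\frac{1-h}{r^2h}\right)=\frac1r+\nu+\frac{2\sqrt\nu}{r},
\]
so $(\sqrt\nu+1/r)^2\le1-1/r+1/r^2$.
\end{proof}

\section{A lower bound on the fixation probability of cascades}\label{sec:cascade}

All of our results about cascades follow from the next lemma.

\begin{lemma}\label{lem:cascade}
Let $G$ be an $n$-vertex cascade with $M\ge n/2$, and let $0<\delta\le1/4$. Let $q_1,\dots,q_k\in(0,1)$, and put $s_i=1-q_i$ and $z_i=s_i/q_i$. Suppose that
\begin{enumerate}[\normalfont(C1)]
\item $N_{i-1}z_i\le(1-\delta)rN_is_{i+1}$ for $1\le i<k$,
\item $N_{k-1}\le(1-\delta)(rq_k-1)N_k$, and
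\item $r^2N_0s_1\ge4$.
\end{enumerate}
Let $\sigma=\max\{2^{-\delta n/(2r)},q_1^{\delta N_1},\dots,q_k^{\delta N_k}\}$. Then
\begin{equation}\label{eq:cascade}
\zeta(G,r)\le\frac{1}{(1-\delta)^2r^2N_0s_1}+\frac{2+N_0+\sum_{i=1}^kN_iq_i}{n}+\frac{rn^4\sigma}{r-1}.
\end{equation}
\end{lemma}

\subsection{Proof sketch}

Think of $q_i$ as the extinction probability of a mutant in~$V_i$. A mutant in the reservoir is overwritten at rate $1/M$. Its offspring in~$V_0$ are short-lived, but they send mutants into~$V_1$ at a rate of about $r^2N_0/M$, and each of these succeeds with probability~$s_1$. This explains the first term of~\eqref{eq:cascade}. The second term accounts for initial mutants outside the reservoir. Conditions (C1) and (C2) leave enough room for this picture to remain valid until some layer is a $\delta$-fraction full.

\subsection{Proof of Lemma~\ref{lem:cascade}}

\begin{lemma}\label{lem:time}
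On an $n$-vertex cascade, $\E\tau\le n^3/(r-1)$ from every initial state.
\end{lemma}
\begin{proof}
Let $\pi_v=1$ on $R\cup\{v^*\}$, $\pi_v=1/M$ on~$V_0$, and $\pi_v=1/N_{i-1}$ on $V_i$ for $i\ge1$. Send flow $w_{uv}\pi_v$ along each edge $(u,v)$. One unit of flow passes, evenly spread, through each step of the circuit $v^*,R,V_0,\dots,V_k,v^*$. The flows inside $V_k$ are symmetric. So this is a circulation, and each edge carries at least $1/n^2$.

Let $\varphi(A)=\sum_{v\in A}\pi_v\in[0,n]$. The flow into~$A$ equals the flow out of~$A$, so for $A\notin\{\emptyset,V\}$ we have
\[
\gen\varphi(A)=(r-1)\sum_{u\in A,\,v\notin A}w_{uv}\pi_v\ge\frac{r-1}{n^2}.
\]
Now apply~\eqref{eq:dynkin}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cascade}]
Define $z_F=(1-\delta)^2rN_0s_1/M$, $s_F=z_F/(1+z_F)$ and $z_R=rMs_F$. Let $\bq$ take the value $1$ at~$v^*$, the value $q_R=1/(1+z_R)$ on~$R$, the value $1-s_F$ on~$V_0$, and the value $q_i$ on~$V_i$ for $i\ge1$. We have
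\begin{equation}\label{eq:qR}
q_R\le\frac1{z_R}=\frac1{(1-\delta)^2r^2N_0s_1}+\frac1{rM}.
\end{equation}
By (C3) and $M\ge2$, the right-hand side is at most~$1$, so $q_R\le1/2$.

Given~$A$, let $x_R$ and $x_i$ be the fractions of $R$ and $V_i$ that lie in~$A$. In~\eqref{eq:product}, count the edges inside $V_k$ exactly, and let all other in-neighbours contribute to the first sum whatever their type. Dropping the births from~$v^*$, we get
\begin{align*}
\frac{\gen\bq^A}{\bq^A}\le{}&x_R\big[z_R-rMs_F(1-x_0)\big]+x_0\big[Mz_F-rN_0s_1(1-x_1)\big]\\
&+\sum_{i=1}^{k-1}x_i\big[N_{i-1}z_i-rN_is_{i+1}(1-x_{i+1})\big]
+x_kz_k\big[N_{k-1}-(rq_k-1)N_k(1-x_k)\big].
\end{align*}
Suppose first that $x_R\le\delta/r$ and $x_1,\dots,x_k\le\delta$. The first term is $rMs_Fx_Rx_0\le\delta Mz_Fx_0$. So the first two terms sum to at most
\[
x_0\big[(1+\delta)Mz_F-(1-\delta)rN_0s_1\big]\le0.
\]
The other terms are non-positive by (C1) and~(C2). Hence $\gen\bq^A\le0$.

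In every other state, $\bq^A\le\sigma$. The terms above are always at most $rM,rN_0,\dots,rN_k$ respectively, so $\gen\bq^A\le rn\sigma$.

Since $\bq^\emptyset=1$, Equation~\eqref{eq:dynkin} and Lemma~\ref{lem:time} now give $f(\{v\})\le q_v+rn^4\sigma/(r-1)$ for every~$v$. Averaging over~$v$ and using~\eqref{eq:qR} yields~\eqref{eq:cascade}.
\end{proof}

\subsection{Applying Lemma~\ref{lem:cascade}}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Fix $r>1$ and let $n\to\infty$. Take $\delta=p/4$, $i_0=\lceil8/p\rceil$ and $s_i=\delta\min\{1,(i/i_0)^2\}$. Then $(1-\delta)rq_i\ge(1-2\delta)r=(r+1)/2$. On the other hand, uniformly for $1\le i<k$,
\[
\frac{N_{i-1}s_i}{N_is_{i+1}}=(1+o(1))\frac{(i+1)^2s_i}{i^2s_{i+1}}\le(1+o(1))\left(1+\frac1{i_0}\right)^2\le1+\frac p3+o(1).
\]
As $1+p/3<(r+1)/2$, condition (C1) holds for large~$n$. So do (C2) and (C3), because $N_{k-1}/N_k\to0$ and $N_0\to\infty$.

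Since $i_0\le9/p$, we have $s_1\ge p^3/324$. So the first term of~\eqref{eq:cascade} is at most $576r(r-1)^{-3}n^{-1/2}$. The layers contain $(\pi^2/6+o(1))\sqrt n$ vertices, and $\sigma=\exp(-\Omega(\sqrt n/(\log n)^2))$. So the other two terms sum to less than $2n^{-1/2}$ for large~$n$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Fix a small $\delta>0$ and write $K=(r-1)\sqrt n/r^2$. The following estimates hold as $K\to\infty$, uniformly in~$r$. Note that $\sqrt n/r\ge K$. Take $k=1$ and
\[
q_1=\frac2{r+1},\qquad N_0=\left\lceil\frac{\sqrt n}r\right\rceil,\qquad N_1=\left\lceil\frac{N_0}{(1-\delta)s_1}\right\rceil.
\]
Since $rq_1-1=s_1=(r-1)/(r+1)$, condition (C2) holds. Also $r^2N_0s_1\ge K/2$ and $N_0+N_1=O(n/K)$, so Lemma~\ref{lem:cascade} applies. We have $N_0+N_1q_1\le N_0/((1-\delta)s_1)+1$. Hence the first two terms of~\eqref{eq:cascade} sum to at most
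\[
\frac{2+o(1)}{(1-\delta)^2rs_1\sqrt n}=\frac{2+2/r+o(1)}{(1-\delta)^2(r-1)\sqrt n}.
\]
For the last term, note that
\[
N_1\log(1/q_1)\ge N_0\log(1/q_1)/s_1\ge N_0\max\{1,\log((r+1)/2)\}.
\]
This is at least $n^{1/4}$ if $r\le n^{1/4}$, and at least $K\log(n^{1/4}/2)$ otherwise. Also $n/r\ge\sqrt n$. Thus $\sigma\le n^{-7}$ for large~$K$. Since $r/(r-1)\le\sqrt n$, the last term is at most $n^{-5/2}$, which is negligible. As $\delta$ was arbitrary, the bound follows.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:exact}]
Take a profile with finite cost~$W$ from $q_0=1$, and choose $k\ge1$ such that $q_i=q_k$ for all $i\ge k$. Finiteness implies $rq_k>1$. Let $t_0,t_1,\dots$ be the terms of the cost. Put $a_i=t_i/q_i$ for $i<k$, and $a_k=\sum_{i\ge k}t_i/q_k$. Directly from Definition~\ref{def:profile},
\[
a_0s_1=1,\qquad a_{i-1}z_i=ra_is_{i+1}\ \ (1\le i<k),\qquad a_{k-1}=(rq_k-1)a_k,\qquad\sum_{i=0}^ka_iq_i=W.
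\]
Fix a small $\delta>0$, and take $N_i=\lceil(1-2\delta)^{-i}a_i\sqrt{n/W}/r\rceil$. For large~$n$, Lemma~\ref{lem:cascade} applies with $\sigma=e^{-\Omega(\sqrt n)}$. It gives
\[
\sqrt n\,\zeta^*(r,n)\le\big((1-\delta)^{-2}+(1-2\delta)^{-k}\big)\frac{\sqrt W}r+o(1).
\]
Let $n\to\infty$, then $\delta\to0$, and take the infimum over profiles.
\end{proof}

\section{An upper bound on the fixation probability of all digraphs}\label{sec:general}

Let $g$ be a positive continuous function on $(0,1]$, and let $\Gamma(q)=\int_q^1g$.

\begin{definition}
A tuple $(q,h,\alpha,\beta,\gamma)$ with $\alpha,\beta,\gamma\ge0$ is \emph{admissible} for~$g$ if $(q,h)$ is a global minimiser on $(0,1]^2$ of
\[
(x_1,x_2)\mapsto\Gamma(x_1)+\Gamma(x_2)+\alpha x_1+\beta x_2+\gamma x_1x_2.
\]
For such a tuple we write $D=r\alpha q-\beta$, and we call $J=(1-h)D$ its \emph{gain}.
\end{definition}

\begin{definition}
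For $\kappa>0$, we say that $g$ is a \emph{$\kappa$-certificate} if
\begin{enumerate}[(P1)]
\item $1/r\le qg(q)\le1/r+2q$ for all $q\in(0,1]$, and
\item every admissible tuple has gain $J\le\kappa q\min\{1,4r^2q\}$.
\end{enumerate}
\end{definition}

The key lemma of this section turns a certificate into a bound for every digraph.

\begin{lemma}\label{lem:key}
There are absolute constants $C,\delta_0>0$ with the following property. Suppose that a $\kappa$-certificate exists for the fitness~$r$, and let $\xi=(\kappa rn)^{-1/2}$. If $0<\delta\le\delta_0$ and $r^2\xi\le\delta^7$, then $\zeta^*(r,n)\ge(2-C\delta)\xi$.
\end{lemma}

\subsection{Proof sketch}

We choose a random vector~$\bq$ that minimises $\E\sum_v\Gamma(q_v)$, subject to $\E\bq^A$ being at most slightly more than $f(A)$ for every~$A$. The Lagrange multipliers attach an admissible tuple to each edge, and the equation $\gen f=0$ says that the expected total gain is non-negative.

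By (P2), the edges leaving a vertex~$u$ gain at most $\kappa q_u$ in total, and much less if $q_u$ is small. On a good amplifier, almost all of the $q_v$ are small. Each such vertex~$v$ has an incoming edge of weight at least $1/n$, and we show that this edge typically loses about $1/(rnq_v)$. Since $\kappa q_v+1/(rnq_v)\ge2\kappa\xi$, the average of the $q_v$ must be at least about~$2\xi$.

\subsection{Proof of the key lemma (Lemma~\ref{lem:key})}

\begin{lemma}\label{lem:duality}
Suppose that $g$ satisfies {\normalfont(P1)}, and let $\varepsilon>0$. There are a random vector $\bq\in(0,1]^V$ and constants $\lambda_A\ge0$, for non-empty $A\subseteq V$, such that the following hold.
\begin{enumerate}[(i)]
\item $\E\bq^A\le f(A)+\varepsilon$ for all~$A$, with equality whenever $\lambda_A>0$.
\item Almost surely, $\bq$ minimises $H(\bx)=\sum_v\Gamma(x_v)+\sum_A\lambda_A\bx^A$ over $(0,1]^V$.
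\end{enumerate}
\end{lemma}
\begin{proof}
By (P1), $\Gamma(q)\to\infty$ as $q\to0$. Put $\Gamma(0)=\infty$. Among probability measures on $[0,1]^V$, minimise $\E\sum_v\Gamma(q_v)$ subject to $\E\bq^A\le f(A)+\varepsilon$ for all non-empty~$A$. A point mass at a small positive vector has finite objective and satisfies all constraints strictly. The feasible set is weakly compact and the objective is lower semicontinuous, so an optimal measure exists.

The objective and the finitely many constraints are linear in the measure, and we have a strictly feasible point. The Lagrange multiplier theorem for convex programs~\cite[Section~8.3]{Lue} therefore gives multipliers $\lambda_A\ge0$ that satisfy~(i), and for which the optimal measure minimises $\E H(\bq)$ among all probability measures with finite objective. Comparison with point masses gives~(ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
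Let $g$ be a $\kappa$-certificate and let $G$ have $n$ vertices. We may assume that $\zeta(G,r)\le2\xi$. Put $\varepsilon=\delta\xi$ and $\eta=\xi/\delta^2$. For small enough~$\delta_0$, we have $4r^2\eta\le\delta$. Take $\bq$ and $\lambda$ from Lemma~\ref{lem:duality}. By part~(ii), $\bq$ is bounded away from zero, so all expectations below are finite. Let $Q=\sum_vq_v$. Part~(i) gives
\begin{equation}\label{eq:Q}
\E Q\le n(\zeta(G,r)+\varepsilon)\le3n\xi.
\end{equation}
Let $m_u=\sum_{A\ni u}\lambda_A\bq^A$. Differentiating $H$ in the $u$'th coordinate shows that
\begin{equation}\label{eq:first}
m_u\le q_ug(q_u)\le1/r+2q_u,\qquad\text{and}\qquad m_u=q_ug(q_u)\ge1/r\ \text{ if }q_u<1.
\end{equation}

\medskip\noindent\textbf{Step 1: The expected total gain is non-negative.}
For an edge $(u,v)$, define
\[
\alpha=\sum_{A\ni u,\,A\not\ni v}\lambda_A\bq^{A\setminus\{u\}},\qquad
\beta=\sum_{A\not\ni u,\,A\ni v}\lambda_A\bq^{A\setminus\{v\}},\qquad
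\gamma=\sum_{A\ni u,v}\lambda_A\bq^{A\setminus\{u,v\}}.
\]
Fixing all other coordinates of~$H$ shows that $(q_u,q_v,\alpha,\beta,\gamma)$ is admissible. Let $J_{uv}$ be its gain. By~\eqref{eq:product}, $\sum_A\lambda_A\gen\bq^A=-\sum w_{uv}J_{uv}$. If $\lambda_A>0$, then the function $A'\mapsto\E\bq^{A'}$ is at most $f+\varepsilon$ everywhere and equals it at~$A$. Hence $\E\gen\bq^A\le\gen f(A)=0$. It follows that
\begin{equation}\label{eq:gain}
\E\sum w_{uv}J_{uv}\ge0.
\end{equation}

\medskip\noindent\textbf{Step 2: Most vertices are exposed.}
Let $U=\{v\mid q_v\le\eta\}$. For each vertex~$v$, fix an in-neighbour $u(v)$, and let $j_v=\sum_{A\ni u(v),v}\lambda_A\bq^A$. Call $v$ \emph{exposed} if $v\in U$ and $rj_v\le\delta$. Let $Y$ be the number of exposed vertices. We claim that
\begin{equation}\label{eq:exposed}
\E Y\ge(1-O(\delta))n.
\end{equation}

By \eqref{eq:Q}, $\E|V\setminus U|\le\E Q/\eta\le3\delta^2n$ and $r\E Q\le3\delta^7n$. Next,
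\[
\sum_{v\in U}j_v\le\sum_u\sum_{A\ni u}\lambda_A\bq^A\,|(A\cap U)\setminus\{u\}|\le\sum_{u\notin U}m_u+2\eta^2\sum_u\sum_{A\ni u}\lambda_A.
\]
For the second inequality, a set with $|A\cap U|=1$ contributes only when $u\notin U$, while a set with $|A\cap U|=i\ge2$ has $i\bq^A\le i\eta^i\le2\eta^2$. By Lemma~\ref{lem:duality}(i), we have $\varepsilon\sum_{A\ni u}\lambda_A\le\E m_u$. Using~\eqref{eq:first} and $\eta^2/\varepsilon=\xi/\delta^5\le\delta^2$, we obtain
\[
r\,\E\sum_{v\in U}j_v\le\E|V\setminus U|+2r\E Q+2\delta^2(n+2r\E Q)=O(\delta^2n).
\]
Since $n-Y\le|V\setminus U|+(r/\delta)\sum_{v\in U}j_v$, this proves~\eqref{eq:exposed}.

\medskip\noindent\textbf{Step 3: Adding up the gains.}
By (P2), every edge has $J_{uv}\le\kappa q_u$, and $J_{uv}\le\delta\kappa q_u$ if $u\in U$. Now suppose that $v$ is exposed and $u=u(v)$. By~\eqref{eq:first}, this edge has $r\alpha q_u\le rm_u\le3r$ and $\beta q_v=m_v-j_v\ge(1-\delta)/r$. Therefore
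\[
J_{uv}\le-(1-q_v)\frac{1-\delta-3r^2q_v}{rq_v}\le-\frac{1-3\delta}{rq_v}.
\]
Each edge has weight at least $1/n$, and the weights leaving each vertex sum to~$1$. Hence, by the inequality of arithmetic and geometric means,
\[
\sum w_{uv}J_{uv}\le\kappa Q-\sum_{v\text{ exposed}}\left((1-\delta)\kappa q_v+\frac{1-3\delta}{rnq_v}\right)\le\kappa Q-2(1-3\delta)\kappa\xi Y.
\]
Taking expectations and using \eqref{eq:gain} and \eqref{eq:exposed} gives $\E Q\ge(2-O(\delta))n\xi$. The lemma follows from the first inequality in~\eqref{eq:Q}.
\end{proof}

\subsection{A certificate for every $r$}

A tuple with $h=1$ has gain zero, so in checking (P2) we will always assume that $h<1$.

\begin{lemma}\label{lem:edge}
Let $(q,h,\alpha,\beta,\gamma)$ be admissible for~$g$, with $h<1$.
\begin{enumerate}[(i)]
\item We have $\alpha+\gamma h\le g(q)$ and $\beta+\gamma q=g(h)$.
\item If $h\ge1/r$, then $D\le rqg(q)-g(h)$.
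\item If $h<1/r$ and $0<\theta<1$, then
\[
(1-\theta)D\le r\int_{\theta q}^qg-r\int_h^{1/r}g+(\theta-rh)g(h).
\]
\item If $h<1/r$, then $D\le rq\av(\tilde g;rhq,q)-\av(\tilde g;h,1/r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(i) states the first-order conditions for a minimum. It gives $D\le rqg(q)-g(h)+\gamma q(1-rh)$, and (ii) follows. For~(iii), compare $(q,h)$ with $(\theta q,1/r)$ to get
\[
0\le\int_{\theta q}^qg-\int_h^{1/r}g-(1-\theta)\alpha q+\beta(1/r-h)+\gamma q(\theta/r-h).
\]
Now substitute $\gamma q=g(h)-\beta$ and multiply by~$r$. For~(iv), take $\theta=rh$ in~(iii). The contributions of $g-\tilde g$ to the two integrals cancel, and the intervals have lengths $(1-\theta)q$ and $(1-\theta)/r$.
\end{proof}

\begin{lemma}\label{lem:simple}
For every $r>1$, the function $g(q)=1/(rq)+p$ is a $\kappa$-certificate with $\kappa=(r-1)^2/r$.
\end{lemma}
\begin{proof}
Property (P1) is clear. If $h<1/r$, then Lemma~\ref{lem:edge}(iv) gives $D\le p(rq-1)$. This is at most $p(r-1)q=\kappa q$, and it is non-positive when $q\le1/r$. So (P2) holds in this case.

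If $h\ge1/r$, put $y=1-h\le p$. Lemma~\ref{lem:edge}(ii) gives $J\le y(r-1)q-y^2/r$. This is at most $\kappa q$. Maximising over all real~$y$ shows that it is also at most $r(r-1)^2q^2/4=\kappa r^2q^2/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:range}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound was proved in Section~\ref{sec:cascade}. For the lower bound, apply Lemma~\ref{lem:key} to the certificate of Lemma~\ref{lem:simple}. Here $\xi=1/((r-1)\sqrt n)$, so $r^2\xi\le1/K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
Let $T(v)=\sum_uw_{uv}$. A lone mutant at~$v$ dies before reproducing with probability $T(v)/(r+T(v))\ge T(v)/(r+n)$, and $\sum_vT(v)=n$. Together with the complete graph, this gives
\begin{equation}\label{eq:trivial}
1/(n+r)\le\zeta^*(r,n)\le1/r.
\end{equation}
These bounds settle the cases where $n$ is bounded or $r\ge n$.

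Otherwise, take $K$ from Theorem~\ref{thm:main} with $\delta=1$. Let $r_-=1+4K/\sqrt n$ and $r_+=\sqrt n/(2K)$. Since $n$ is large, $r_-\le2\le r_+$, and the theorem gives the result for $r_-\le r\le r_+$. For any digraph, the extinction probability is non-increasing in~$r$~\cite[Corollary~7]{DGRS}. So for $r<r_-$ we have $\zeta^*(r,n)\ge\zeta^*(r_-,n)=\Omega(1)$. For $r_+<r<n$ we have $\zeta^*(r,n)\le\zeta^*(r_+,n)=O(1/n)$, which matches~\eqref{eq:trivial}.
\end{proof}

\section{The limiting constant}\label{sec:exact}

In this section we fix $\kappa=r\nu$. The main result is the following.

\begin{lemma}\label{lem:sharp}
A $\kappa$-certificate exists if $r\le1+e^{-50}$, and also if $r$ is sufficiently large.
\end{lemma}

\subsection{Proof sketch}

Equation~\eqref{eq:bellman} says that, for all $q$ and all $h<1$,
\begin{equation}\label{eq:free}
(1-h)\big(rqg^*(q)-g^*(h)\big)\le\kappa q.
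\end{equation}
By Lemma~\ref{lem:edge}(ii), the function $g^*$ therefore has the right gain on all tuples with $h\ge1/r$. To handle $h<1/r$, we decrease $g^*$ in a way that preserves~\eqref{eq:free}. For $r$ near~$1$, we make $qg(q)$ vary slowly on $(0,1/r]$. For large~$r$, we make $g$ constant on most of $(0,1]$. In each case, we bound the gain by comparing $(q,h)$ with one or two other points.

\subsection{The small $r$ case}

Let $\rho=r-1\le e^{-50}$. Put $b=(m^*(1/r)-1/r)/\log(1/p)$, and define $g(q)=m(q)/q$, where
\[
m(q)=\begin{cases}1/r+b\log\big(1/(1-q)\big)&\text{if }q\le1/r,\\ m^*(q)&\text{if }q\ge1/r.\end{cases}
\]
By Lemma~\ref{lem:profile}, we have $1-p^2=1/r+p/r\le m^*(1/r)\le1$. Since $\log(1/p)\le1/\rho$, it follows that
\begin{equation}\label{eq:b}
p^2\le b\le p/\log(1/p)\le\rho/50.
\end{equation}
The function $m$ is continuous and non-decreasing. On $(0,1/r]$ it is convex, so it lies below the segment from $(0,1/r)$ to $(1/r,m^*(1/r))$. The concave function $m^*$ lies above this segment, whose slope is at most $rp=\rho$. Using also $m\le1$, we see that, on all of $(0,1]$,
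\begin{equation}\label{eq:mbounds}
m\le m^*\qquad\text{and}\qquad1/r\le m(q)\le1/r+\rho q.
\end{equation}
In particular, (P1) holds. Finally, $m(1)-m(1/r)\le p^2\le b$. So for $h\le1/r$ and $h\le x\le1$,
\begin{equation}\label{eq:slow}
m(x)-m(h)\le b\left(1+\log\frac{1-h}{\max\{1-x,p\}}\right).
\end{equation}

We now verify (P2). Consider an admissible tuple, and write $y=1-h$.

\medskip\noindent\textbf{Case 1: $h\ge1/r$.}
Here $g(h)=g^*(h)$, so Lemma~\ref{lem:edge}(ii), \eqref{eq:free} and \eqref{eq:mbounds} give $J\le\kappa q$. Since $g^*(h)\ge1+y/r$, we also have
\[
J\le y(r\rho q-y/r)\le r^3\rho^2q^2/4\le4r^2\kappa q^2,
\]
where the last step uses $\nu\ge\rho^2/(r+1)^2$.

\medskip\noindent\textbf{Case 2: $h<1/r$ and $q\le1/r$.}
Lemma~\ref{lem:edge}(i) gives
\begin{equation}\label{eq:diff}
\alpha q-\beta h\le m(q)-m(h).
\end{equation}
If $q\le h$, then $\alpha q\le\beta h$, so $D\le(rh-1)\beta\le0$. If $q>h$, then comparing $(q,h)$ with $(h,q)$ gives $\alpha\le\beta$, and again $D\le0$.

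\medskip\noindent\textbf{Case 3: $h<1/r<q$.}
As in Case~2, \eqref{eq:diff} holds and $\alpha\le\beta$. Suppose that $\alpha q-\beta h'\le B$ for some $h'\le1/r$ and $B\ge0$. Then
\begin{equation}\label{eq:combine}
D=\frac{rq-1}{q-h'}(\alpha q-\beta h')+\frac{q(1-rh')}{q-h'}(\alpha-\beta)\le\frac{\rho B}{1-h'},
\end{equation}
since $(rq-1)/(q-h')$ is non-decreasing in~$q$.

If $y\le2\rho$, take $h'=h$. By \eqref{eq:diff} and \eqref{eq:slow}, we may take $B=b(1+\log(2r))\le3b$. Hence $J\le3\rho b$.

If $y>2\rho$, take $\theta=1-y/2$ and $h'=h/\theta$. Then $h'\le1/r$ and $1-h'\ge y/2$. The points $(q,h)$ and $(\theta q,h')$ have the same product of coordinates, so comparing them gives
\[
(1-\theta)(\alpha q-\beta h')\le\int_{\theta q}^qg-\int_h^{h/\theta}g\le\int_\theta^1\frac{m(x)-m(h)}{x}\,dx.
\]
By \eqref{eq:slow} and $\theta\ge1/2$, the right-hand side is at most
\[
2b\int_0^{y/2}\big(1+\log(y/s)\big)\,ds=(2+\log2)by\le3by.
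\]
We may therefore take $B=6b$ in~\eqref{eq:combine}, which gives $J\le12\rho b$.

In both subcases, \eqref{eq:b} gives $J\le0.24\rho^2\le\rho^2/(r+1)^2\le\nu\le\kappa q$. As $4r^2q>1$, this proves (P2), and hence the first part of Lemma~\ref{lem:sharp}.\qed

\subsection{The large $r$ case}

Throughout this subsection, $r$ exceeds a suitable absolute constant. Let $a=10^{-6}$ and $b=\tilde g^*(1/r)$. Lemma~\ref{lem:profile}, together with \eqref{eq:constant} for $q=1/r$ and $h=r^{-1/2}$, gives
\begin{equation}\label{eq:large}
1-4/r\le\nu\le p^2\qquad\text{and}\qquad p\le b\le1+4/\sqrt r.
\end{equation}
For $q\in[1/r,1]$, let $h=1/(r\sqrt q)\in[1/r,r^{-1/2}]$. Then $g^*(h)-1\le1/(rh)+b-1\le5\sqrt q$. Using this $h$ in~\eqref{eq:bellman}, we get
\begin{equation}\label{eq:sqrt}
\tilde g^*(q)\le\nu+2h+\frac{5\sqrt q}{rq}=\nu+\frac7{r\sqrt q}\qquad(1/r\le q\le1).
\end{equation}
Define the continuous function
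\[
g(q)=\begin{cases}
1/(rq)+b\min\{1,r^2q\}&\text{if }q\le1/r,\\
g^*(q)&\text{if }1/r\le q\le a,\\
1+(2-q/a)(g^*(q)-1)&\text{if }a\le q\le2a,\\
1&\text{if }q\ge2a.
\end{cases}
\]
Since $\tilde g^*$ is non-increasing, we have $1\le g\le g^*$ and $0\le\tilde g\le b\le2$. So (P1) holds. Also $\tilde g(x)\le2r^2x$ for all~$x$. Lemma~\ref{lem:edge}(ii) and~(iv) therefore give $J\le2r^3q^2\le4r^2\kappa q^2$ for every admissible tuple. It remains to show that $D\le\kappa q/(1-h)$.

We first claim that
\begin{equation}\label{eq:free2}
rqg(q)-g(h)\le\frac{\kappa q}{1-h}\qquad\text{for all $q\in(0,1]$ and $h\in[1/r,1)$.}
\end{equation}
For $h\le a$ this follows from~\eqref{eq:free}, since $g(q)\le g^*(q)$ and $g(h)=g^*(h)$. For $h>a$, the left-hand side is at most $rbq$, and $b\le\nu/(1-a)$ by~\eqref{eq:large}. This proves the claim. By Lemma~\ref{lem:edge}(ii), it settles all tuples with $h\ge1/r$.

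Now let $h<1/r$, and put $L=1/(rh)>1$. Let $\psi=r(\tilde g-\nu)$. By \eqref{eq:sqrt}, $\psi(x)\le7/\sqrt x$ for all~$x$. (For $x\le1/r$, use $\tilde g(x)\le\tilde g^*(1/r)$.) By \eqref{eq:large}, $\psi(x)\le4-1/x$ for $x\ge2a$. Since $\tilde g$ is non-decreasing on $(0,1/r]$, we have $\av(\tilde g;h,1/r)\ge b(1-1/(2r))\ge1/2$. So Lemma~\ref{lem:edge}(iv) gives
\begin{equation}\label{eq:psi}
D\le\kappa q-\frac12+\frac1{1-1/L}\int_{q/L}^q\psi.
\end{equation}

\medskip\noindent\textbf{Case 1: $q\le1/800$.}
The last term of~\eqref{eq:psi} is at most $14\sqrt q\le1/2$, so $D\le\kappa q$.

\medskip\noindent\textbf{Case 2: $q>1/800$ and $q/L<4a$.}
Splitting the integral at~$4a$ gives
\[
\int_{q/L}^q\psi\le14\sqrt{4a}+4-\log\frac{1}{3200a}<0,
\]
so again $D\le\kappa q$.

\medskip\noindent\textbf{Case 3: $q/L\ge4a$.}
Here $L\le1/(4a)\le r$, so $\tilde g=b$ on $[h,1/r]$. Take $\theta=1/(2L)$, so that $g=1$ on $[\theta q,q]$. Lemma~\ref{lem:edge}(iii) gives
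\[
(1-\theta)D\le(1-\theta)(rq-b-1)-\big(\log L-\theta(L-1)\big).
\]
We have
\[
\log L-\left(1-\frac1L\right)=\int_1^L\frac{s-1}{s^2}\,ds\ge\frac{(L-1)^2}{2L^2}=\theta(L-1)-\theta\left(1-\frac1L\right).
\]
Hence $D\le rq-b-1-(1-1/L)$. Applying \eqref{eq:free2} with $1/r$ in place of~$h$ gives $rq-b-1\le\kappa q/p$. Finally, since $\nu\le p^2\le p(1-h)$,
\[
\frac{\kappa q}p-\frac{\kappa q}{1-h}=\frac{\nu q(1-1/L)}{p(1-h)}\le1-\frac1L.
\]
Thus $D\le\kappa q/(1-h)$.

\medskip
These cases are exhaustive, so (P2) holds. This completes the proof of Lemma~\ref{lem:sharp}.\qed

\subsection{Proof of Theorem~\ref{thm:exact}}

\begin{proof}
The first part was proved in Section~\ref{sec:cascade}. Fix $r$ in either range of Lemma~\ref{lem:sharp}, and apply Lemma~\ref{lem:key} with $\kappa=r\nu$. Then $\xi=1/(r\sqrt{\nu n})=c(r)/(2\sqrt n)$. For any fixed $\delta>0$, the condition $r^2\xi\le\delta^7$ holds for large~$n$. Hence $\liminf_{n\to\infty}\sqrt n\,\zeta^*(r,n)\ge c(r)$.
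\end{proof}

\end{document}
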